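\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\title{Strong topologies for arbitrary singularities and weighted energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
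On a compact Kähler manifold we attach to every concave or convex weight $\chi$ an energy of potentials and a convex dual energy of measures. We prove that the Monge-Ampère operator is a homeomorphism for the resulting strong topologies if and only if $\chi$ is doubling. The big cohomology class and the prescribed singularity are allowed to vary, and the singularities are not assumed to be ordered. Trusiani's theorem is the case of the linear weight, a fixed Kähler class and a totally ordered family. The result covers the classes $\E^p$ for all $0<p<\infty$. We also determine the compact families of singularities over which the strong topologies need not record the singularity, and we deduce a stability theorem for complex Monge-Ampère equations.
\end{abstract}
{\small \textbf{Keywords:} Complex Monge-Ampère equations, prescribed singularities, weighted energy classes.}

\section{Introduction}
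Let $(X,\omega)$ be a connected compact Kähler manifold of dimension $n$. By Yau's theorem \cite{Yau78}, the Monge-Ampère operator identifies normalized Kähler potentials with volume forms of mass $\int_X\omega^n$. This bijection extends to potentials of full mass and non-pluripolar measures (\cite{GZ07}, \cite{Din09}), but the extension is in general discontinuous for the weak topologies. In \cite{BBEGZ19} it was shown to become a homeomorphism on the finite energy class $\E^1$ once these topologies are refined so that the energy $E$ and its Legendre transform $E^*$ (\cite{BBGZ13}) are continuous. The refinements are called the \emph{strong topologies}.

Prescribed singularities were brought into the theory in \cite{DDL18}, \cite{DDL21a}. Let $\theta$ be a smooth closed real $(1,1)$-form with big class. For $u\in PSH(X,\theta)$ let $MA_\theta(u)$ be its non-pluripolar Monge-Ampère measure (\cite{BEGZ10}), $V_u$ the total mass of this measure, and $P_\theta[u]$ the envelope of the singularity type of $u$. The set of \emph{model type envelopes} of positive mass is
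$$\M^+(\theta):=\{\psi\in PSH(X,\theta)\,:\,P_\theta[\psi]=\psi,\ V_\psi>0\}.$$
Each $\psi\in\M^+(\theta)$ has a relative full mass class $\E(X,\theta,\psi)$ and a relative energy $E_\psi$. Trusiani \cite{Tru23} proved the homeomorphism theorem for each $\psi\in\M^+(\omega)$ and, as his main result, over the closure of a \emph{totally ordered} family in $\M^+(\omega)$.

This leaves three restrictions: the singularities are nested, the class is fixed and Kähler, and the energy is the linear one. For unordered singularities, stability of solutions was obtained in \cite{DDL21b} and \cite{DV22} in terms of a distance between singularity types. More recently Pang, Sun, Wang and Zhou \cite{PSWZ26} showed, for moving big classes and measures converging in total variation, that the solutions converge in capacity exactly when the envelopes do. For other weights, the range of the operator is described in \cite{GZ07}, \cite{DDL25}, and metric topologies on potentials are constructed in \cite{Dar15}, \cite{Gup22}. We are not aware of an analogue of $E^*$ giving a homeomorphism on $\E^p$ for $p\neq1$, even when $\psi=0$. In this paper we remove the three restrictions together.

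A \emph{weight} is an increasing homeomorphism $\chi$ of $[0,\infty)$ which is concave or convex. It is \emph{doubling} if $\chi(2t)\le M\chi(t)$ for some $M$ and all $t\ge1$, as every concave weight is. We write $\chi'$ for the right derivative and decompose $\chi=\int h_s\,d\rho(s)$, where
$$
\begin{array}{llll}
h_s(t):=\min(t,s),& s\in(0,\infty],& \rho((t,\infty])=\chi'(t)&\text{if $\chi$ is concave},\\[2pt]
h_s(t):=(t-s)_+,& s\in[0,\infty),& \rho([0,t])=\chi'(t)&\text{if $\chi$ is convex}.
\end{array}
$$
For instance $d\rho=p|p-1|s^{p-2}ds$ if $\chi(t)=t^p$, $p\ne1$. Let $\T_\psi$ be the set of $\theta$-psh functions $v\le\psi$ with $\psi-v$ bounded. For $u\in\E(X,\theta,\psi)$ with $\sup_Xu=0$, and for a non-pluripolar positive measure $\mu$ of mass $V_\psi$, we define
\begin{align*}
F_\chi(u)&:=-\int E_\psi\Big(P_\theta\big(\psi-h_s(\psi-u)\big)\Big)\,d\rho(s),\\
F^*_\chi(\psi,\mu)&:=\int\sup_{v\in\T_\psi}\Big(E_\psi(v)+\int_Xh_s(\psi-v)\,d\mu\Big)\,d\rho(s).
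\end{align*}
Both are non-negative, and $F^*_\chi$ is convex in $\mu$. For $\chi(t)=t$ they are $-E_\psi(u)$ and the energy $E_\psi^*(\mu/V_\psi)$ of \cite{Tru23}. We will compare them with the usual weighted energy
$$W_\chi(u):=\int_X\chi(\psi-u)\,MA_\theta(u),$$
whose finiteness defines the class $\E_\chi(X,\theta,\psi)$. Letting $\theta$ run over all forms as above, we set
\begin{align*}
X_\chi&:=\{(\theta,u)\,:\,u\in PSH(X,\theta),\ \textstyle\sup_Xu=0,\ V_u>0,\ F_\chi(u)<\infty\},\\
Y_\chi&:=\{(\theta,\psi,\mu)\,:\,\psi\in\M^+(\theta),\ \mu\text{ non-pluripolar},\ \mu(X)=V_\psi,\ F^*_\chi(\psi,\mu)<\infty\}.
\end{align*}
As in \cite{Tru23}, zero mass is represented by a single point: for each $\theta$ we add to both spaces a point $o_\theta$ at which mass, measure and energy vanish. The \emph{weak topology} of $X_\chi$ is generated by $\theta\in C^0$, $V_u\in\mathbb R$ and $V_u\,u\in L^1$. That of $Y_\chi$ is generated by $\theta\in C^0$, $V_\psi\,\psi\in L^1$ and $\mu$ with the weak topology of measures. The \emph{strong topologies} are their coarsest refinements making $F_\chi$, respectively $F_\chi^*$, continuous. They are metrizable.

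\begin{theorem}\label{thmA}
Let $\chi$ be a weight. The map
$$MA:(X_\chi,strong)\to(Y_\chi,strong),\qquad(\theta,u)\mapsto\big(\theta,P_\theta[u],MA_\theta(u)\big),\quad o_\theta\mapsto o_\theta,$$
is a well-defined homeomorphism if and only if $\chi$ is doubling.

In this case $F_\chi$ and $W_\chi$ are finite on the same potentials. Moreover, let $(\theta_k,u_k),(\theta,u)\in X_\chi$ have positive mass and images $(\theta_k,\psi_k,\mu_k)$, $(\theta,\psi,\mu)$. If $\theta_k\to\theta$ and $V_{u_k}\to V_u$, the following are equivalent:
\begin{itemize}
\item[(i)] $u_k\to u$ in $L^1$ and $F_\chi(u_k)\to F_\chi(u)$;
\item[(ii)] $\psi_k\to\psi$ in $L^1$, $\mu_k\to\mu$ weakly and $F^*_\chi(\psi_k,\mu_k)\to F^*_\chi(\psi,\mu)$;
\item[(iii)] $u_k\to u$ in capacity and $W_\chi(u_k)\to W_\chi(u)$.
\end{itemize}
\end{theorem}

Theorems A and B of \cite{Tru23} are restrictions of the case $\chi(t)=t$ (Remark \ref{rem:tru}). On $\E^p(X,\omega)$, $p\geq 1$, the strong topology is that of Darvas' distance $d_p$ (Remark \ref{rem:dp}). Thus $d_p$-convergence is detected by the weak convergence of the Monge-Ampère measures together with the convergence of one convex functional. The necessity of doubling refers to the energies defined above; we make no claim about other possible energies for faster weights.

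The topologies of \cite{Tru23} record neither the mass of a potential nor the envelope attached to a measure. Our second result says exactly when these can be forgotten. Fix $\theta$ and $\A\subset\M^+(\theta)$. Let $X_\A\subset X_\chi$ and $Y_\A\subset Y_\chi$ consist of the points whose envelope lies in $\A$. Give $X_\A$ the topology generated only by $u\in L^1$ and $F_\chi$, and $Y_\A$ the one generated only by $\mu$ and $F^*_\chi$.

\begin{theorem}\label{thmB}
Let $\chi$ be doubling and let $\A\subset\M^+(\theta)$ be compact in $L^1$. Then $MA:X_\A\to Y_\A$ is a homeomorphism if and only if $\psi\mapsto V_\psi$ is continuous and injective on $\A$.
\end{theorem}

Finally, the stability theorem \cite[Theorem C]{Tru23} takes the following form.

\begin{theorem}\label{thmC}
Let $\theta_k\to\theta$, and let $\psi_k\in\M^+(\theta_k)$ converge in $L^1$ to $\psi\in\M^+(\theta)$. Let $f_k\ge0$ converge weakly to $f$ in $L^q$ for some $1<q<\infty$, with $\int_Xf_k\omega^n=V_{\psi_k}$ and $\int_Xf\omega^n=V_\psi$. Then the normalized solutions $u_k\in\E(X,\theta_k,\psi_k)$ of $MA_{\theta_k}(u_k)=f_k\omega^n$ converge to the normalized solution $u\in\E(X,\theta,\psi)$ of $MA_\theta(u)=f\omega^n$, strongly in $X_\chi$ for every doubling weight $\chi$.
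\end{theorem}

\subsection{Structure of the paper}
Section \ref{sec:pre} lists the known results that we use. Section \ref{sec:tools} contains a criterion for convergence in capacity, which replaces the monotone limits available in an ordered family. In Section \ref{sec:en} we compare the three energies and study their continuity. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}. The variational scheme comes from \cite{BBGZ13}, \cite{BBEGZ19}, and the use of the test functions $P_{\theta}[\psi_k](f)$ from \cite{Tru23}.

\section{Preliminaries}\label{sec:pre}
We fix $A\ge1$ such that all forms under consideration satisfy $-A\omega\le\theta\le A\omega$, and $\theta_k\to\theta$ means uniform convergence. Unless stated otherwise, $C,c>0$ depend only on $X,\omega,A,\chi$. A potential is \emph{normalized} if its supremum is $0$, which we also indicate by the subscript $norm$. We drop $X$ and $\theta$ from the notation when they are clear. Relations involving differences of quasi-psh functions hold outside a pluripolar set.

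We write $\Capa$ for the Monge-Ampère capacity of $\omega$. We use freely Hartogs' Lemma, quasi-continuity, and the convergence in capacity of decreasing sequences. Normalized $A\omega$-psh functions form a compact subset of $L^1$, on which
\begin{equation}\label{skoda}
\int_X\exp(-cu)\,\omega^n\le C,\qquad\Capa(u\le-R)\le C/R.
\end{equation}
See \cite{GZ17} for these facts.

As usual $P(f)$ is the regularized supremum of the $\theta$-psh functions below $f$, $P(f,g):=P(\min(f,g))$, and
$$P[u](f):=\big(\lim_{t\to\infty}P(u+t,f)\big)^*,\qquad P[u]:=P[u](0).$$
We write $u\preccurlyeq v$ if $u\le v+O(1)$, and $\E(\psi):=\{u\preccurlyeq\psi: V_u=V_\psi\}$. If $\psi\in\M^+$ and $u\preccurlyeq\psi$, then $u\le\psi+\sup_Xu$.

\begin{prop}\label{prop:known}
Let $\psi\in\M^+(\theta)$ and $u,v\in PSH(X,\theta)$.
\begin{itemize}
\item[(i)] If $u\preccurlyeq v$ then $V_u\le V_v$. If $V_u>0$ then $P[u]\in\M^+$, and $u\in\E(\psi)$ if and only if $P[u]=\psi$. If $u\preccurlyeq v$ and $V_u=V_v>0$ then $P[u]=P[v]$ \emph{(\cite{WN19}, \cite[Theorems 1.3, 3.12]{DDL18})}.
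\item[(ii)] $MA$ is local in the plurifine topology, and $\one_{\{u=v\}}MA(u)\le\one_{\{u=v\}}MA(v)$ if $u\le v$ \emph{(\cite{BEGZ10}, \cite{DDL21a})}.
\item[(iii)] If $u,v\in\E(\psi)$ then $MA(v)(u<v)\le MA(u)(u<v)$, and $MA(u)(u<v)=0$ implies $u\ge v$ \emph{(comparison and domination principles, \cite[Corollary 3.6, Proposition 3.11]{DDL18})}.
\item[(iv)] If $f$ is quasi-continuous and $P(f)\not\equiv-\infty$, then $MA(P(f))$ is carried by $\{P(f)=f\}$. If $w=P(u,v)\not\equiv-\infty$, then $MA(w)\le\one_{\{w=u\}}MA(u)+\one_{\{w=v\}}MA(v)$ \emph{(\cite[Theorem 2.2]{DDL25}, \cite[Lemma 3.7]{DDL18})}.
\item[(v)] If $f$ is smooth and $w=P[\psi](f)$, then $|w-\psi|\le\|f\|_\infty$ and $MA(w)\le\one_{\{w=f\}}(\theta+dd^cf)^n$. In particular $MA(\psi)\le C\one_{\{\psi=0\}}\omega^n$ \emph{(\cite[Theorem 3.8]{DDL18}, applied to $\theta+dd^cf$)}.
\item[(vi)] $MA$ is a bijection from $\E_{norm}(\psi)$ onto the non-pluripolar positive measures of mass $V_\psi$ \emph{(\cite{DDL21a}, \cite[Theorem 5.4]{DDL25})}.
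\item[(vii)] If $V_u>0$, there are $\gamma\le u$ and $\kappa>0$ with $\theta+dd^c\gamma\ge\kappa\omega$ \emph{(\cite[Proposition 3.6]{DX24})}.
\item[(viii)] If $f,g$ are bounded differences of quasi-psh functions and $T$ is a product of $n-1$ closed positive $(1,1)$-currents in big classes, then $\int_Xf\,dd^cg\wedge T=\int_Xg\,dd^cf\wedge T$, all products being non-pluripolar \emph{(\cite{Xia19}, \cite[Theorem 1.2]{Lu21})}.
\end{itemize}
\end{prop}

For $u\in\E_{norm}(\psi)$ and $t>0$ we set
$$u^t:=\max(u,\psi-t),\qquad\lambda_u(t):=MA(u)(u\le\psi-t).$$
The measures $MA(u^t)$ and $MA(u)$ have the same mass and agree on $\{u>\psi-t\}$.

The energy $E_\psi$ is non-decreasing, concave and continuous along decreasing sequences of $\E(\psi)$, and $E_\psi(\psi)=0$. It is finite exactly on the class $\E^1(\psi)$ where $\psi-u\in L^1(MA(u))$. For $u,v\in\E^1(\psi)$,
\begin{equation}\label{cocycle}
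E_\psi(v)-E_\psi(u)=\frac1{n+1}\sum_{j=0}^n\int_X(v-u)\,(\theta+dd^cv)^j\wedge(\theta+dd^cu)^{n-j},
\end{equation}
and the summands are non-increasing in $j$ (\cite[\S4.2]{DDL18}, \cite[Chapter 5]{DDL25}). Consequently
\begin{gather}
\int_X(v-u)MA(v)\le E_\psi(v)-E_\psi(u)\le\int_X(v-u)MA(u),\label{concave}\\
(n+1)\big(E_\psi(v)-E_\psi(u)\big)\le n\int_X(v-u)MA(u)+\int_X(v-u)MA(v),\label{IJ}\\
\int_X(v-u)MA(u)\le(n+1)\big(E_\psi(v)-E_\psi(u)\big)\quad\text{if }u\le v.\label{ordered}
\end{gather}
Note also that if smooth functions $f_j$ decrease to $u\in\E(\psi)$, then $u\le P[\psi](f_j)\le f_j$, so $P[\psi](f_j)\searrow u$.

\section{Tools}\label{sec:tools}
In this section $\theta_k\to\theta$, the functions $u_k\le0$ are $\theta_k$-psh, and $\mu_k:=MA_{\theta_k}(u_k)$.

\subsection{Uniform estimates}
\begin{lem}\label{lem:ibp}
Let $g$ be a difference of two bounded $B\omega$-psh functions, and let $v,w\in PSH(X,\theta)$ satisfy $|v-w|\le r$. Then $\big|\int_Xg\,(MA(v)-MA(w))\big|\le CBr$.
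\end{lem}
\begin{proof}
Put $T:=\sum_{j=0}^{n-1}(\theta+dd^cv)^j\wedge(\theta+dd^cw)^{n-1-j}$. By Proposition \ref{prop:known}(viii) the integral equals $\int_X(v-w)\,dd^cg\wedge T$. The measure $dd^cg\wedge T$ is a difference of two positive measures of mass at most $nBA^{n-1}\int_X\omega^n$.
\end{proof}

\begin{defn}
The sequence $(u_k)$ is \emph{tight} if $\sup_k\mu_k(u_k\le-R)\to0$ as $R\to\infty$.
\end{defn}

By locality, for every Borel set $B$,
\begin{equation}\label{diffuse}
\mu_k(B)\le\mu_k(u_k\le-R)+\int_B\big(A\omega+dd^c\max(u_k,-R)\big)^n\le\mu_k(u_k\le-R)+(A+R)^n\Capa(B).
\end{equation}
So the measures of a tight sequence are uniformly small on sets of small capacity. If moreover $\mu_k\to\mu$ weakly, the same holds for $\mu$, and
\begin{equation}\label{qc}
\int_Xg_k\,d\mu_k\to\int_Xg\,d\mu
\end{equation}
whenever uniformly bounded quasi-continuous functions $g_k$ converge in capacity to a quasi-continuous $g$. Indeed $g$ agrees with a continuous function, of no larger sup norm, outside an open set of small capacity.

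The next lemma adapts \cite[Theorem 2.3]{DDL18} and arguments of Xing \cite{Xin09} to moving forms.

\begin{lem}\label{lem:conv}
Assume that $u_k\to u$ in capacity, and set $\mu:=MA_\theta(u)$.
\begin{itemize}
\item[(i)] For $g_k,g$ as above, (\ref{qc}) holds if, for some $R$, $g_k=0$ on $\{u_k\le-R\}$ and $g=0$ on $\{u\le-R\}$.
\item[(ii)] If $V_{u_k}\to V_u$, then $(u_k)$ is tight and $\mu_k\to\mu$ weakly.
\item[(iii)] If $V_{u_k}\to V_u$ and $A\omega$-psh functions $v_k\le 0$ converge in $L^1$ to $v$, then $\mu_k(|v_k-v|>\ep)\to0$ for all $\ep>0$.
\end{itemize}
\end{lem}
\begin{proof}
Put $u_k':=\max(u_k,-R)$ and $u':=\max(u,-R)$.

(i) On $\{u_k>-R\}$ we have $\mu_k=\big((\theta_k-A\omega)+(A\omega+dd^cu'_k)\big)^n$. Expand and apply the convergence theorem for uniformly bounded psh functions \cite[Theorem 4.26]{GZ17}.

(ii) Let $\eta_k:=(1+u_k/R)_+$ and $\eta:=(1+u/R)_+$. By (i), $\int_X(1-\eta_k)d\mu_k\to\int_X(1-\eta)d\mu$, which is small for large $R$. This gives tightness. Applying (i) to $\eta_k\phi$, with $\phi$ continuous, then gives weak convergence.

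(iii) By (\ref{skoda}), (\ref{diffuse}) and tightness, it suffices to show for fixed $R$ that $\int_Xg_k(A\omega+dd^cu_k')^n\to0$, where $g_k:=|\max(v_k,-R)-\max(v,-R)|$. This $g_k$ is a difference of two $2A\omega$-psh functions bounded by $2R$. Given $\delta>0$, choose by \cite{BK07} a smooth $A\omega$-psh function $\phi$ with $-R\le\phi\le1$ and $\Capa(|\phi-u'|>\delta)<\delta$. Integrating by parts,
$$\int_Xg_k(A\omega+dd^cu_k')^n=\int_Xg_k(A\omega+dd^c\phi)^n+\int_X(u_k'-\phi)\,dd^cg_k\wedge T_k,$$
where the total variation of $dd^cg_k\wedge T_k$ is bounded by $C_R\Capa$. The first term on the right tends to $0$, and the upper limit of the second is at most $C_R\delta$.
\end{proof}

\subsection{Convergence in capacity}
If the poles move, $\max(u_k,u)$ may have much more mass than $u$. We therefore compare masses only after cutting off the poles of $u$. A strictly positive barrier is used for a related purpose in \cite{PSWZ26}.

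\begin{prop}\label{prop:crit}
Assume that $(u_k)$ is tight, that $u_k\to u$ in $L^1$, that $V_{u_k}\to V>0$ with $V_u\le V$, and that $\mu_k(u_k\le u-\ep)\to0$ for all $\ep>0$. Then $V_u=V$ and $u_k\to u$ in capacity.
\end{prop}
Tightness and the last assumption follow from $L^1$-convergence if $\mu_k\le C\omega^n$.
\begin{proof}
Choose $0\le\delta_k\to0$ with $\theta+\delta_k\omega\ge\theta_k$, and write $MA'$ for the operator of $\theta+\delta_k\omega$. Set $\bar u_k:=\max(u_k,u)$ and $g_R:=(1+u/R)_+$. Since $(\sup_{j\ge k}u_j)^*\searrow u$, the $\bar u_k$ converge to $u$ in capacity. By Lemma \ref{lem:conv}(i),
$$\lim_k\int_Xg_R\,MA'(\bar u_k)=\int_Xg_R\,MA_\theta(u)\le V_u.$$
Fix $0<\ep<1$ and put $B_k:=\{u_k<u-2\ep\}$. Let $\phi_k$ be any $\theta$-psh functions with $u-2\ep\le\phi_k\le u-\ep$. Then $\tilde u_k:=\max(u_k,\phi_k)$ is within $2\ep$ of $\bar u_k$. As $g_R$ is $(A/R)\omega$-psh, locality and Lemma \ref{lem:ibp} give
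$$\int_{\{u_k>u-\ep\}}g_R\,d\mu_k+\int_{B_k}g_R\,MA_\theta(\phi_k)\le\int_Xg_R\,MA'(\tilde u_k)\le\int_Xg_R\,MA'(\bar u_k)+\frac CR.$$
By the assumptions and (\ref{diffuse}), the lower limit in $k$ of the first integral tends to $V$ as $R\to\infty$. Since $g_R$ increases with $R$, we obtain for every $R$
\begin{equation}\label{key}
0\le\limsup_k\int_{B_k}g_R\,MA_\theta(\phi_k)\le V_u-V\le0.
\end{equation}
In particular $V_u=V>0$.

Take $\gamma\le u$ and $0<\kappa\le1$ as in Proposition \ref{prop:known}(vii). Fix $N>0$ and $t:=\ep/(N+2)$. For arbitrary $\omega$-psh functions $-1\le\varphi_k\le0$, use (\ref{key}) with
$$\phi_k:=\max\big(u-2\ep,\ (1-t)u+t(\gamma+\kappa\varphi_k)-\ep\big).$$
On $\{\gamma>-N\}$ the second entry is the larger one, so there $MA_\theta(\phi_k)\ge(t\kappa)^n(\omega+dd^c\varphi_k)^n$ and $g_{2N}\ge1/2$. Hence $\Capa(B_k\cap\{\gamma>-N\})\to0$. Letting $N\to\infty$ we get $\Capa(B_k)\to0$. Together with the convergence of $\bar u_k$, this proves the claim.
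\end{proof}

The envelope used in the next proof comes from \cite[Lemma 4.3]{DDL21b}.

\begin{lem}\label{lem:tails}
Let $\psi_k\in\M^+(\theta_k)$ and $u_k\in\E_{norm}(\psi_k)$ satisfy $\sup_k\lambda_{u_k}(t)\to0$ as $t\to\infty$.
\begin{itemize}
\item[(i)] The sequence $(u_k)$ is tight.
\item[(ii)] If $\inf_kV_{u_k}>0$, and $u_k\to u$, $\psi_k\to\psi'$ in $L^1$, then $V_u=V_{\psi'}$.
\item[(iii)] If $u_k\to u$ in $L^1$ and $V_{u_k}\to V_u>0$, then $\psi_k\to P_\theta[u]$ in $L^1$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The function $g:=1-(1+\psi_k/R)_+$ vanishes $MA(\psi_k)$-almost everywhere. By Lemma \ref{lem:ibp},
$$\mu_k(u_k\le-R-t)\le\lambda_{u_k}(t)+\int_Xg\,MA(u_k^t)\le\lambda_{u_k}(t)+Ct/R.$$

(ii) Fix $b>1$, and then $t_0$ with $b^n\lambda_{u_k}(t_0)<V_{u_k}$ for all $k$. For $t>t_0$ let $w:=P_{\theta_k}\big(\psi_k+b(u_k^t-\psi_k)\big)\in\T_{\psi_k}$. Then $b^{-1}w+(1-b^{-1})\psi_k\le u_k^t$, with equality on a set $D$ carrying $MA(w)$. By Proposition \ref{prop:known}(ii), $MA(w)\le b^n\one_DMA(u_k^t)$.

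If $\sup_Xw\le-bt_0$, then $w\le\psi_k-bt_0$, so $u_k^t\le\psi_k-t_0$ on $D$. This would give $V_{u_k}\le b^n\lambda_{u_k}(t_0)$. Hence $\sup_Xw>-bt_0$. Letting $t\to\infty$, and then $k\to\infty$ along a subsequence, we find a $\theta$-psh function $w$ with
$$b^{-1}w+(1-b^{-1})\psi'\le u\le\psi'.$$
Thus $(1-b^{-1})^nV_{\psi'}\le V_u\le V_{\psi'}$, and we let $b\to\infty$.

(iii) Pass to a subsequence with $\psi_k\to\psi'$. By (ii), $V_{\psi_k}\to V_{\psi'}$, so $\psi_k\to\psi'$ in capacity by Proposition \ref{prop:crit}. Applying (\ref{qc}) to $\min(-\psi_k,1)$ shows that $MA(\psi')$ is carried by $\{\psi'=0\}$. The domination principle gives $\psi'=P[\psi']$, and $P[\psi']=P[u]$ by Proposition \ref{prop:known}(i).
\end{proof}

\subsection{Upper semicontinuity of the relative energy}
We say that $\psi_k\in\M^+(\theta_k)$ converges \emph{with mass} to $\psi\in\M^+(\theta)$ if $\theta_k\to\theta$, $\psi_k\to\psi$ in $L^1$ and $V_{\psi_k}\to V_\psi$.

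\begin{prop}\label{prop:base}
Assume that $\psi_k\to\psi$ with mass.
\begin{itemize}
\item[(i)] For smooth $f$, $P_{\theta_k}[\psi_k](f)\to P_\theta[\psi](f)$ in capacity. In particular $\psi_k\to\psi$ in capacity.
\item[(ii)] If $\theta_k$-psh functions $v_k$ converge in capacity to $v$, and $v_k-\psi_k$ is uniformly bounded, then $E_{\psi_k}(v_k)\to E_\psi(v)$.
\item[(iii)] If $u_k\in\E(\psi_k)$ converges in $L^1$ to $u\in\E(\psi)$, then $\limsup_kE_{\psi_k}(u_k)\le E_\psi(u)$.
\end{itemize}
\end{prop}
\begin{proof}
(i) The measures of $v_k:=P_{\theta_k}[\psi_k](f)$ have uniformly bounded densities. Let $v$ be the $L^1$-limit of a subsequence. Then $v\le f$ and $|v-\psi|\le\|f\|_\infty$, so $V_v=V_\psi$, and the convergence holds in capacity by Proposition \ref{prop:crit}. Applying (\ref{qc}) to $\min(f-v_k,1)$, we see that $MA(v)$ is carried by $\{v=f\}$. The domination principle gives $v=P[\psi](f)$.

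(ii) By (\ref{cocycle}), $E_\psi(v)=\int_0^1\int_X(v-\psi)\,MA(tv+(1-t)\psi)\,dt$. Use Lemma \ref{lem:conv}(ii), (\ref{qc}) and dominated convergence.

(iii) If $f>u$ is smooth, then $u_k\le P[\psi_k](f)$ for large $k$ by Hartogs' Lemma. So the upper limit is at most $E_\psi(P[\psi](f))$ by (i) and (ii). Let $f$ decrease to $u$.
\end{proof}

\section{The weighted energies}\label{sec:en}
Let $h$ be one of the functions $\min(\cdot,s)$, $0<s\le\infty$, or $(\cdot-s)_+$, $0\le s<\infty$. The identity belongs to both families. For $u\in\E_{norm}(\psi)$ and $\mu=MA(u)$ put
\begin{gather*}
G_h(v):=E_\psi(v)+\int_Xh(\psi-v)\,d\mu,\\
a_h:=\int_Xh(\psi-u)\,d\mu,\qquad e_h:=-E_\psi\big(P(\psi-h(\psi-u))\big),\qquad e^*_h:=\sup_{\T_\psi}G_h .
\end{gather*}
The envelope in $e_h$ is $u^s$ for the first family and $P(\psi,u+s)$ for the second. When the family is fixed we write $a(s),e(s),e^*(s)$ and call these monotone functions the \emph{profiles} of $u$. Their integrals against $\rho$ are $W_\chi(u)$, $F_\chi(u)$ and $F_\chi^*(\psi,\mu)$. An index $k$ refers to $u_k\in\E_{norm}(X,\theta_k,\psi_k)$ and $\mu_k=MA(u_k)$.

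By truncation, $G_h(v)\le e_h^*$ for all $v\le\psi$ in $\E^1(\psi)$. In particular (\ref{concave}) gives $e^*_\id=G_\id(u)$ when $u\in\E^1(\psi)$.

\subsection{Comparison of the energies}
\begin{lem}\label{lem:sup}
The supremum defining $e_h^*$ can be restricted to the $v\in\T_\psi$ with $v\ge u$. It can also be restricted to the functions $P[\psi](f)$ with $f\le0$ smooth. Moreover $0\le e_h^*\le a_h$.
\end{lem}
\begin{proof}
Let $v\in\T_\psi$ and $\varphi:=\max(u,v)$. Since $h$ is $1$-Lipschitz, locality and (\ref{concave}) give
$$\int_X\big(h(\psi-v)-h(\psi-\varphi)\big)d\mu\le\int_X(\varphi-v)\,d\mu=\int_X(\varphi-v)MA(\varphi)\le E_\psi(\varphi)-E_\psi(v).$$
Thus $G_h(v)\le G_h(\varphi)\le a_h$, while $G_h(\psi)=0$. If smooth functions $f_j$ decrease to $v-\ep$, they are eventually negative, and $G_h(P[\psi](f_j))\to G_h(v-\ep)\ge G_h(v)-\ep V_\psi$.
\end{proof}

\begin{prop}\label{prop:prof}
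For the family $\min(\cdot,s)$ we have
\begin{equation}\label{cc}
e(s)\le a(s)\le(n+1)e(s),\qquad a(s)\le(n+1)e^*(s)+C\min(s,V_\psi^{1/2}).
\end{equation}
For the family $(\cdot-s)_+$, each profile $\ell$ is non-increasing and satisfies
\begin{equation}\label{lip}
\ell(0)\le\ell(s)+sV_\psi.
\end{equation}
For this family we also have, for all $t\ge0$ and $\ep>0$,
\begin{gather}
e(t)\le a(t),\qquad a(2t)\le Ce(t),\label{cv1}\\
a(t)\le C\big(e^*(\ep t)+\exp(-c\ep t)+\ep\,a(t/4)\big).\label{cv2}
\end{gather}
\end{prop}
\begin{proof}
For the first family and $s<\infty$ we have $a(s)=\int_X(\psi-u^s)MA(u^s)$, so the first part of (\ref{cc}) follows from (\ref{concave}) and (\ref{ordered}). By (\ref{IJ}),
$$e^*(s)\ge G_h(u^s)=a(s)-e(s)\ge\frac1{n+1}\Big(a(s)-\int_X(\psi-u^s)MA(\psi)\Big).$$
The last integral is at most $sV_\psi$. It is also at most $CV_\psi^{1/2}$, by the Cauchy--Schwarz inequality, (\ref{skoda}) and $MA(\psi)\le C\omega^n$. The case $s=\infty$ follows by letting $s\to\infty$.

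For the second family, (\ref{lip}) follows from $t\le(t-s)_++s$ and $P(\psi,u+s)\le u+s$. If $u\notin\E^1(\psi)$, all profiles are infinite by (\ref{cc}) and (\ref{lip}). Assume then that $u\in\E^1(\psi)$. The case $t=0$ is contained in (\ref{cc}). For $\tau>0$ set
$$w:=P(\psi,u+\tau),\qquad\nu:=MA(w),\qquad b:=\int_X(\psi-w)\,d\nu.$$
On $\{w<\psi\}$ we have $\nu\le\one_{\{w=u+\tau\}}\mu$. Hence $e(\tau)\le b\le a(\tau)$ and $b\le(n+1)e(\tau)$, and the comparison principle gives
\begin{equation}\label{small}
MA(\psi)(w<\psi)\le\nu(w<\psi)\le\lambda_u(\tau)\le\frac2\tau\,a(\tau/2).
\end{equation}
Let $\phi:=(u+\psi)/2$. Then $\mu\le2^nMA(\phi)$ and $\psi-u-2\tau\le2(\phi-w)$. Integrating the comparison principle on $\{w<\phi-r\}$ over $r>0$, we get
$$a(2\tau)\le2^{n+1}\int_X(\phi-w)_+MA(\phi)\le2^{n+1}\int_X(\phi-w)_+\,d\nu\le2^{n+1}b.$$
This proves (\ref{cv1}).

Next, by (\ref{small}) and (\ref{IJ}),
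$$e^*(s)\ge E_\psi(w)+\int_X(\psi-w-s)_+\,d\nu\ge\frac1{n+1}\Big(b-\int_X(\psi-w)MA(\psi)\Big)-s\lambda_u(\tau).$$
Since $w\ge u$, (\ref{small}) and (\ref{skoda}) give $\int_X(\psi-w)MA(\psi)\le s\lambda_u(\tau)+C\exp(-cs)$. Therefore
$$a(2\tau)\le C\big(e^*(s)+\exp(-cs)+s\lambda_u(\tau)\big).$$
Taking $\tau=t/2$ and $s=\ep t$, and using (\ref{small}) again, we obtain (\ref{cv2}).
\end{proof}

\begin{cor}\label{cor:dom}
Let $\chi$ be doubling. For any sequence $(u_k)$, the three quantities
$$1+\int\sup_ka_k\,d\rho,\qquad1+\int\sup_ke_k\,d\rho,\qquad1+\int\sup_ke^*_k\,d\rho$$
are each bounded by $C$ times the others. In particular this holds for $1+W_\chi$, $1+F_\chi$ and $1+F_\chi^*\circ MA$.
\end{cor}
\begin{proof}
Denote the suprema by $\bar a,\bar e,\bar e^*$. We know that $\bar e,\bar e^*\le\bar a$. If $\chi$ is concave, the claim follows from (\ref{cc}), since $\int\min(s,1)d\rho=\chi(1)$.

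Let $\chi$ be convex. As $\rho([0,1])>0$, (\ref{lip}) allows us to replace $\rho$ by $\tilde\rho:=\rho+\delta_0$. For $t\ge1$ we have $\chi'(2t)\le\chi(4t)/(2t)\le M^2\chi'(t)$. Hence $\tilde\rho([0,2t])\le D\tilde\rho([0,t])$ for some $D$ and all $t\ge0$. By integration over superlevel sets,
$$\int g(t/2)\,d\tilde\rho(t)\le D\int g\,d\tilde\rho\qquad\text{for every non-increasing }g\ge0.$$
So (\ref{cv1}) bounds $\int\bar a\,d\tilde\rho$ by $C\int\bar e\,d\tilde\rho$. If $\bar e^*$ is $\tilde\rho$-integrable, then $\bar a\le\bar a(0)<\infty$ by (\ref{cc}). Integrating (\ref{cv2}) over $[0,T]$ gives
$$\int_{[0,T]}\bar a\,d\tilde\rho\le C_\ep\Big(1+\int\bar e^*d\tilde\rho\Big)+CD^2\ep\int_{[0,T]}\bar a\,d\tilde\rho.$$
Choose $\ep$ with $CD^2\ep\le1/2$ and let $T\to\infty$.
\end{proof}

\subsection{Continuity of the profiles}
In this subsection $\psi_k\to\psi$ with mass, $u\in\E_{norm}(\psi)$ and $\mu=MA(u)$.

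\begin{prop}\label{prop:lsc}
If $u_k\to u$ in $L^1$, then $\liminf_ke_{h,k}\ge e_h$. If $(u_k)$ is tight and $\mu_k\to\mu$ weakly, then $\liminf_ke^*_{h,k}\ge e^*_h$.
\end{prop}
\begin{proof}
Every $L^1$-limit point of $P(\psi_k-h(\psi_k-u_k))$ lies between $u$ and $P(\psi-h(\psi-u))$. So the first claim follows from Proposition \ref{prop:base}(iii). For the second, Proposition \ref{prop:base} and (\ref{qc}) give
\begin{equation}\label{Gconv}
G_{h,k}\big(P[\psi_k](f)\big)\to G_h\big(P[\psi](f)\big)
\end{equation}
for smooth $f\le0$, and we conclude by Lemma \ref{lem:sup}.
\end{proof}

To treat unbounded $h$ we need the uniform integrability condition
\begin{equation}\label{UI}\tag{UI}
\lim_{t\to\infty}\ \sup_k\int_X(\psi_k-u_k-t)_+\,d\mu_k=0.
\end{equation}

\begin{prop}\label{prop:cont}
Assume that $u_k\to u$ in capacity, and that $h$ is bounded or (\ref{UI}) holds. Then $a_{h,k}\to a_h$, $e_{h,k}\to e_h$ and $e^*_{h,k}\to e^*_h$.
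\end{prop}
\begin{proof}
By Lemma \ref{lem:conv}(ii), $(u_k)$ is tight and $\mu_k\to\mu$. The claim on $a_h$ follows from (\ref{qc}) by truncation.

For bounded $h$, the claim on $e_h$ is Proposition \ref{prop:base}(ii). The case $h=\id$ follows from this one, because
$$0\le E_{\psi_k}(u_k^t)-E_{\psi_k}(u_k)\le\int_X(\psi_k-u_k-t)_+\,d\mu_k.$$
For $h=(\cdot-s)_+$ let $w_k:=P(\psi_k,u_k+s)\ge u_k$. We have $MA(w_k)\le MA(\psi_k)+\mu_k$, and $MA(w_k)\le\mu_k$ on $\{w_k<\psi_k\}$. So $(w_k)$ is tight and satisfies (\ref{UI}). Let $w$ be the $L^1$-limit of a subsequence; then $u\le w\le P(\psi,u+s)$. By Lemma \ref{lem:conv}(iii) and Proposition \ref{prop:crit}, the convergence holds in capacity. Applying (\ref{qc}) to $\min\big(1,\min(\psi_k,u_k+s)-w_k\big)$, we find that $MA(w)$ is carried by $\{w=\min(\psi,u+s)\}$. The domination principle gives $w=P(\psi,u+s)$, and we apply the case $h=\id$ to $(w_k)$.

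It remains to show that $\limsup_ke^*_{h,k}\le e_h^*$. By Lemma \ref{lem:sup}, choose $v_k\in\T_{\psi_k}$ with $v_k\ge u_k$ and $G_{h,k}(v_k)\ge e^*_{h,k}-1/k$. Given $\delta>0$, there is a $t$ such that $G_{h,k}(v_k^t)\ge G_{h,k}(v_k)-\delta$ for all $k$. Indeed, take $t=\sup h$ if $h$ is bounded, and use (\ref{UI}) otherwise. Along a subsequence realizing the upper limit, we may assume $v_k^t\to v\in\T_\psi$ in $L^1$. By Lemma \ref{lem:conv}(iii) and (\ref{qc}),
$$\int_Xh(\psi_k-v_k^t)\,d\mu_k\to\int_Xh(\psi-v)\,d\mu.$$
With Proposition \ref{prop:base}(iii), this yields $\limsup_ke^*_{h,k}\le G_h(v)+\delta\le e_h^*+\delta$.
\end{proof}

\section{Theorem \ref{thmA}}\label{sec:A}
\subsection{From energy to capacity}
In the next two lemmas $\psi_k\to\psi$ with mass, $u_k\in\E_{norm}(\psi_k)$, $u\in\E_{norm}(\psi)$ and $\mu=MA(u)$.

\begin{lem}\label{lem:pot}
If $u_k,u$ have finite relative energy, $u_k\to u$ in $L^1$ and $E_{\psi_k}(u_k)\to E_\psi(u)$, then (\ref{UI}) holds and $u_k\to u$ in capacity.
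\end{lem}
\begin{proof}
Given $\eta>0$, take a smooth $f>u$ such that $v:=P[\psi](f)$ satisfies $E_\psi(v)-E_\psi(u)<\eta$. Let $v_k:=P[\psi_k](f)$. For large $k$ we have $u_k\le v_k$ and, by (\ref{ordered}) and Proposition \ref{prop:base},
$$\int_X(v_k-u_k)\,d\mu_k\le(n+1)\eta.$$
Since $(\psi_k-u_k-t)_+\le v_k-u_k$ for $t\ge\|f\|_\infty$, (\ref{UI}) follows. So $(u_k)$ is tight by Lemma \ref{lem:tails}(i). Moreover
$$\{u_k\le u-\ep\}\subset\{u_k\le v_k-\ep/2\}\cup\{v_k\le v-\ep/2\},$$
and the capacity of the last set tends to $0$. Hence $\limsup_k\mu_k(u_k\le u-\ep)\le2(n+1)\eta/\ep$. As $\eta$ is arbitrary, Proposition \ref{prop:crit} applies.
\end{proof}

\begin{lem}\label{lem:meas}
Assume that $(u_k)$ is tight and $\mu_k\to\mu$ weakly. Consider the family $\min(\cdot,s)$, and assume that the numbers $e_k^*(s)$, $e^*(s)$ are finite and $e_k^*(s)\to e^*(s)$, either for $s=\infty$ or for an unbounded set of finite $s$. Then $u_k\to u$ in capacity. In the first case (\ref{UI}) also holds.
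\end{lem}
\begin{proof}
Passing to a subsequence, assume $u_k\to u'$ in $L^1$. Then $u'\le\psi$ and $\sup_Xu'=0$. For $r\ge1$ set
$$g_k:=r^{-1}\big(\max(u_k,u',-r)-\max(u_k,-r)\big).$$
These are differences of bounded $A\omega$-psh functions, with $0\le g_k\le1$ and $g_k\to0$ in $L^1$.

Fix $s$ as in the statement, and $\eta,\tau>0$. Write $G_s$ for $G_{\min(\cdot,s)}$. By Lemma \ref{lem:sup} and (\ref{Gconv}), there is a smooth $f\le0$ such that $v_k:=P[\psi_k](f)$ satisfies $G_{s,k}(v_k)>e_k^*(s)-\eta$ for large $k$. Let $w_k:=P(v_k-\tau g_k)$, so that $v_k-\tau\le w_k\le v_k-\tau g_k$. By (\ref{concave}), Proposition \ref{prop:known}(iv) and Lemma \ref{lem:ibp},
$$E_{\psi_k}(w_k)-E_{\psi_k}(v_k)\ge-\tau\int_Xg_k\,MA(w_k)\ge-\tau\int_Xg_k\,MA(v_k)-C\tau^2.$$
Also $\min(\psi_k-w_k,s+\tau)\ge\min(\psi_k-v_k,s)+\tau g_k$. Testing $e_k^*(s+\tau)$ on $w_k$, we get
$$e_k^*(s+\tau)\ge e_k^*(s)-\eta+\tau\int_Xg_k\,d\mu_k-\tau\int_Xg_k\,MA(v_k)-C\tau^2.$$
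On the other hand $e_k^*(s+\tau)\le(1+\tau/s)e_k^*(s)$. This is trivial for $s=\infty$. For finite $s$ and $\sigma:=s/(s+\tau)$, it follows from the inequality $G_{s,k}(\sigma v+(1-\sigma)\psi_k)\ge\sigma G_{s+\tau,k}(v)$, given by the concavity of the energy.

The measures $MA(v_k)$ have uniformly bounded densities, so $\int_Xg_kMA(v_k)\to0$. Letting $k\to\infty$, then $\eta\to0$, then $\tau\to0$, we obtain
$$\limsup_k\int_Xg_k\,d\mu_k\le e^*(s)/s.$$
The right side is $0$ if $s=\infty$. Otherwise it is at most $a(s)/s$, which tends to $0$ as $s\to\infty$. Thus $\int_Xg_k\,d\mu_k\to0$ for each $r$. Since
$$\mu_k(u_k\le u'-\ep)\le\mu_k(u_k\le-r)+\frac r\ep\int_Xg_k\,d\mu_k,$$
Proposition \ref{prop:crit} shows that $u'\in\E_{norm}(\psi)$ and that $u_k\to u'$ in capacity. Then $MA(u')=\mu$, so $u'=u$. Hence the whole sequence converges to $u$ in capacity.

Suppose now that $s=\infty$. By (\ref{cc}), $u_k$ and $u$ have finite relative energy. Choose a smooth $f>u$ such that $v:=P[\psi](f)$ satisfies $\int_X(v-u)d\mu<\eta$, and put $v_k:=P[\psi_k](f)$. The functional $G_\id$ is translation invariant, and (\ref{IJ}) can be rewritten as
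$$E_{\psi_k}(v_k)-E_{\psi_k}(u_k)\le\int_X(v_k-u_k)MA(v_k)+n\big(e^*_{\id,k}-G_{\id,k}(v_k)\big).$$
The measures $MA(v_k)$ converge weakly and have uniformly bounded densities. So the right side tends to $\int_X(v-u)MA(v)+n(G_\id(u)-G_\id(v))$, which is at most $(n+1)\eta$. Therefore $\liminf_kE_{\psi_k}(u_k)\ge E_\psi(u)$. By Proposition \ref{prop:base}(iii) the energies converge, and Lemma \ref{lem:pot} gives (\ref{UI}).
\end{proof}

\subsection{Proof of Theorem \ref{thmA} for doubling weights}
By Corollary \ref{cor:dom}, the three energies are finite simultaneously. So $MA:X_\chi\to Y_\chi$ is a bijection by Proposition \ref{prop:known}(vi). It remains to compare convergent sequences, and it is enough to do so after passing to subsequences. We distinguish two cases:
\begin{itemize}
\item[(L)] $\chi$ is convex, or $\chi$ is concave and $\rho(\{\infty\})>0$;
\item[(S)] $\chi$ is concave and $\rho(\{\infty\})=0$.
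\end{itemize}
For convex $\chi$, the measure $\rho$ charges every interval $[0,\ep]$, since $\chi$ is strictly increasing. In case (S), $\rho$ has unbounded support, since $\chi$ is unbounded.

\smallskip\noindent\textbf{Step 1: one profile converges.} Assume that $\theta_k\to\theta$, that $V_{u_k}\to V_u>0$, and that one of (i), (ii), (iii) holds. Let $\ell$ stand for $e$, $e^*$ or $a$ accordingly. By Corollary \ref{cor:dom}, $W_\chi(u_k)$ is bounded, and $\lambda_{u_k}(t)\le W_\chi(u_k)/\chi(t)$. So $(u_k)$ is tight and $\psi_k\to\psi$ with mass, by Lemma \ref{lem:tails}.

We have $\liminf_k\ell_k(s)\ge\ell(s)$ for all $s$. This is Proposition \ref{prop:lsc} for $e$ and $e^*$, and it follows from (\ref{qc}) by truncation for $a$. Hence $\int(\ell-\ell_k)_+d\rho\to0$ by dominated convergence. Since $\int\ell_k\,d\rho\to\int\ell\,d\rho$, we deduce that $\ell_k\to\ell$ in $L^1(\rho)$. After extraction,
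\begin{equation}\label{extr}
\ell_k\to\ell\quad\rho\text{-almost everywhere},\qquad\sup_k\ell_k\in L^1(\rho).
\end{equation}
In case (L) it follows that $\ell_{\id,k}\to\ell_\id$, all these numbers being finite; for convex $\chi$ use (\ref{lip}) with $s$ arbitrarily small. In case (S) it follows that $\ell_k(s)\to\ell(s)$ for an unbounded set of finite $s$.

\smallskip\noindent\textbf{Step 2: $u_k\to u$ in capacity, and (\ref{UI}) holds in case (L).} Under (ii) this is Lemma \ref{lem:meas}. Under (iii) only (\ref{UI}) has to be checked. It follows from the convergence of $a_{\id,k}$ and of $\int_X\min(\psi_k-u_k,t)d\mu_k$ for each $t$. Under (i), in case (L), the claim is Lemma \ref{lem:pot}. Under (i), in case (S), the same lemma shows that $u_k^s\to u^s$ in capacity for arbitrarily large $s$. We conclude by (\ref{skoda}) and the inclusion
$$\{|u_k-u|>\ep\}\subset\{|u_k^s-u^s|>\ep\}\cup\{|\psi_k-\psi|>\ep\}\cup\{u\le-s+2\ep\}.$$

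\smallskip\noindent\textbf{Step 3: all profiles converge.} By Step 2 and Proposition \ref{prop:cont}, the three profiles converge $\rho$-almost everywhere. By (\ref{extr}) and Corollary \ref{cor:dom}, they are dominated in $L^1(\rho)$. So the three energies converge. Moreover $\mu_k\to\mu$ by Lemma \ref{lem:conv}(ii). Thus (i), (ii) and (iii) all hold. This proves their equivalence, and the bicontinuity of $MA$ at points of positive mass.

\smallskip\noindent\textbf{Step 4: the points $o_\theta$.} Let $\theta_k\to\theta$ and $0<V_{u_k}\to0$. We must show that $F_\chi(u_k)\to0$ if and only if $F^*_\chi(\psi_k,\mu_k)\to0$. Assume one of these. After extraction, (\ref{extr}) holds for the corresponding profile, with limit $0$. In case (S), all profiles are at most $sV_{u_k}$. In case (L), all profiles are at most $a_{\id,k}$, and as in Step 1 we have $\ell_{\id,k}\to0$. Then (\ref{cc}) gives
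$$a_{\id,k}\le(n+1)\ell_{\id,k}+CV_{u_k}^{1/2}\to0.$$
In both cases Corollary \ref{cor:dom} and dominated convergence finish the proof. \qed

\subsection{Necessity of the doubling condition}
Let $\chi$ be convex and not doubling, and take $\theta=\omega$, $\psi=0$, $E:=E_0$. We construct bounded potentials whose measures converge strongly to $\omega^n$, but which do not converge strongly to $0$.

Let $u,\varphi\le0$ be bounded $\omega$-psh functions with $u\ge-T$, and let $0<\tau\le1$. We have
$$\{\varphi<-\tau T\}\subset\{\varphi<\tfrac\tau2(u-T)\}\subset\{\varphi<-\tau T/2\}$$
and $MA(u)\le(2/\tau)^nMA(\tau u/2)$. The comparison principle and (\ref{ordered}) give
\begin{equation}\label{cheb}
MA(u)(\varphi<-\tau T)\le(n+1)(2/\tau)^{n+1}|E(\varphi)|/T.
\end{equation}
Put $\delta:=4^{-n-1}/(n+1)$, and assume that $u$ is normalized. If $u\le v\le0$ and $s\ge(1-\delta)T$, then (\ref{cheb}) with $\tau=1/2$ yields
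$$\int_X(-v-s)_+MA(u)\le\delta T\,MA(u)(v<-T/2)\le|E(v)|.$$
By Lemma \ref{lem:sup}, $e^*(s)=0$ for these $s$. For all $s$ we have $e^*(s)\le a(0)\le(n+1)|E(u)|$. Hence
\begin{equation}\label{up}
F^*_\chi(0,MA(u))\le(n+1)|E(u)|\,\chi'((1-\delta)T).
\end{equation}

Now take concentric coordinate balls $B_r$, $0<r\le r_0$, and the extremal functions $u_r:=P_\omega(-T\one_{B_r})$. We have $u_r=-T$ on $\overline B_r$, and by balayage $MA(u_r)$ is carried by $\overline B_r\cup\{u_r=0\}$. With $m:=MA(u_r)(\overline B_r)$, it follows that
$$\frac{mT}{n+1}\le|E(u_r)|\le mT,\qquad\|MA(u_r)-\omega^n\|_{TV}\le2m.$$
In particular $u_r$ is normalized when $m<\int_X\omega^n$. If $s\le(1-\delta/2)T$, then $P_\omega(0,u_r+s)\le-\delta T/2$ on $\overline B_r$. So (\ref{cheb}) with $\tau=\delta/4$ gives $e(s)\ge c\,mT$, and therefore
\begin{equation}\label{low}
F_\chi(u_r)\ge c\,|E(u_r)|\,\chi'((1-\delta/2)T).
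\end{equation}

The function $r\mapsto E(u_r)$ is continuous. Indeed $u_{r'}\searrow u_r$ as $r'\nearrow r$, and $u_r-\ep\le u_{r'}\le u_r$ for $r'>r$ close to $r$, by upper semicontinuity of $u_r$. It tends to $0$ as $r\to0$: if $\gamma\le0$ is $\omega$-psh with a pole at the center and $0<\ep<1$, then $u_r\ge\max(\ep\gamma,-T)$ for small $r$. Finally $|E(u_{r_0})|\ge T\int_{B_{r_0}}\omega^n$.

As $\chi$ is not doubling, $\chi'$ is unbounded and there are $T_k\to\infty$ with
$$\chi'((1-\delta/2)T_k)\big/\chi'((1-\delta)T_k)\to\infty.$$
Otherwise iteration would give $\chi'(2t)=O(\chi'(t))$ at infinity, and $\chi$ would be doubling. For large $k$, take $T=T_k$ and choose $r$ so that $u_k:=u_r$ satisfies $|E(u_k)|=1/\chi'((1-\delta/2)T_k)$. Then $MA(u_k)\to\omega^n$, and by (\ref{up})
$$F_\chi^*(0,MA(u_k))\to0=F_\chi^*(0,\omega^n).$$
However $F_\chi(u_k)\ge c>0=F_\chi(0)$ by (\ref{low}). This completes the proof of Theorem \ref{thmA}. \qed

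\section{Strong topologies on families}\label{sec:B}
\begin{proof}[Proof of Theorem \ref{thmB}]
Both topologies are pseudometrizable, so we may use sequences. Assume that $\psi\mapsto V_\psi$ is continuous and injective on $\A$; it is then a homeomorphism onto its image. If a sequence converges in $Y_\A$, the masses converge, hence so do the envelopes, and condition (ii) of Theorem \ref{thmA} holds. Suppose instead that $u_k\to u$ in $X_\A$. Any subsequence has a further one along which $P[u_k]\to\psi'\in\A$, and then $V_{u_k}\to V_{\psi'}>0$. By Corollary \ref{cor:dom} and Lemma \ref{lem:tails}(ii), $V_{\psi'}=V_u$. So the masses converge and condition (i) holds. Theorem \ref{thmA} now shows that $MA$ is a homeomorphism.

Conversely, assume that $MA:X_\A\to Y_\A$ is a homeomorphism. Since $F_\chi$ vanishes on $\A$, a sequence converging in $\A$ converges in $X_\A$, and so its masses converge. To prove injectivity, suppose that $\psi_0\ne\psi_1$ in $\A$ have the same mass, and set $\mu_t:=(1-t)MA(\psi_0)+tMA(\psi_1)$. These measures have bounded densities, so the functions
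$$\Phi_i(t):=F^*_\chi(\psi_i,\mu_t),\qquad i=0,1,$$
are finite by (\ref{skoda}) and Lemma \ref{lem:sup}. They are integrals of non-negative suprema of affine functions of $t$. Hence they are convex and lower semicontinuous, and so continuous on $[0,1]$. Since $\Phi_i\ge0$ and $\Phi_0(0)=\Phi_1(1)=0$, they agree at some $t$. The distinct points $(\theta,\psi_0,\mu_t)$ and $(\theta,\psi_1,\mu_t)$ then have the same neighborhoods in $Y_\A$. This is impossible, because $X_\A$ is Hausdorff.
\end{proof}

\begin{rem}
Let $X=\mathbb P^1$ with $\int_X\omega=1$, and let $x(t)$, $0\le t\le1/2$, be an injective path. Let $u_t$ be the normalized solution of $\omega+dd^cu_t=t\delta_{x(t)}+(1-t)\omega$. The envelopes $P[u_t]$ have mass $1-t$, and they depend continuously on $t$ by Lemma \ref{lem:tails}(iii). So they satisfy the condition of Theorem \ref{thmB}, although no two of them with $t>0$ are comparable.

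The mass cannot be omitted from the topology of $X_\chi$. Let $\sigma_k\to\omega/2$ be finite atomic measures of mass $1/2$, and let $\phi_k$ be normalized with $\omega+dd^c\phi_k=\sigma_k+\omega/2$. Then $\phi_k\le P[\phi_k]\le0$, so $P[\phi_k]\to0$ in $L^1$. These envelopes have zero energy and mass $1/2$.
\end{rem}

\begin{rem}\label{rem:tru}
Let $\theta=\omega$, $\chi(t)=t$, and let $\A\subset\M^+(\omega)$ be totally ordered. By \cite[Lemma 3.12]{Tru23}, $\psi\mapsto V_\psi$ is a homeomorphism of $\overline\A$ onto its image. By \cite[Theorem 6.2]{Tru23}, $d_\A$-convergence of normalized potentials means weak convergence together with convergence of the energies, and it implies convergence of the masses. So the two spaces of \cite[Theorem B]{Tru23}, including the point of zero mass, are topological subspaces of $X_\chi$ and $Y_\chi$.
\end{rem}

\begin{rem}\label{rem:dp}
Fix $\theta$, $\psi$ and a doubling weight, and put $I_k:=\int_X\chi(|u_k-u|)\,d(\mu_k+\mu)$. The comparison principle gives
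\begin{gather*}
\mu_k(u<\psi-2t),\ \mu(u_k<\psi-2t)\le\lambda_{u_k}(t)+\lambda_u(t),\\
\lambda_{u_k}(t)\le\mu_k(|u_k-u|>t/4)+2^n\lambda_u(t/5).
\end{gather*}
For the second line, apply it on $\{u<(u_k+\psi)/2-t/5\}$. Under (iii), the functions $\chi(\psi-u_k)$ are uniformly integrable with respect to $\mu_k$. By the first line, the functions $\chi(|u_k-u|)$ are then uniformly integrable with respect to $\mu_k+\mu$, so $I_k\to0$. Conversely, by the second line, $I_k\to0$ together with convergence in capacity implies (iii).

On $\E^p(X,\omega)$, $p\ge1$, the condition $I_k\to0$ is equivalent to $d_p$-convergence and implies convergence in capacity \cite{Dar15}. The strong topology is therefore the $d_p$-topology. In the same way, for smooth concave weights it is the topology of \cite{Gup22}.
\end{rem}

\section{Stability of complex Monge-Ampère equations}\label{sec:C}
\begin{proof}[Proof of Theorem \ref{thmC}]
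The $f_k$ are bounded in $L^q$, and $\psi_k\to\psi$ with mass. Let $u'\le\psi$ be the $L^1$-limit of a subsequence of $(u_k)$. By Hölder's inequality and (\ref{skoda}), this subsequence satisfies the assumptions of Proposition \ref{prop:crit}. Hence it converges in capacity, $u'\in\E_{norm}(\psi)$, and $MA(u')=f\omega^n$ by Lemma \ref{lem:conv}(ii). Thus $u'=u$, and the whole sequence converges in capacity.

A doubling weight has polynomial growth. So by (\ref{skoda}) the functions $\chi(\psi_k-u_k)$ are bounded in every $L^r$, $r<\infty$. They converge in measure, hence in $L^{q/(q-1)}$, to $\chi(\psi-u)$. Pairing with $f_k$ gives $W_\chi(u_k)\to W_\chi(u)<\infty$, which is condition (iii) of Theorem \ref{thmA}.
\end{proof}

{\small
\begin{thebibliography}{BBEGZ19}
\bibitem[BBEGZ19]{BBEGZ19} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Kähler-Einstein metrics and the Kähler-Ricci flow on log Fano varieties}, J. Reine Angew. Math. 751 (2019).
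\bibitem[BBGZ13]{BBGZ13} R. Berman, S. Boucksom, V. Guedj, A. Zeriahi, \emph{A variational approach to complex Monge-Ampère equations}, Publ. Math. IHÉS 117 (2013).
\bibitem[BK07]{BK07} Z. B{\l}ocki, S. Ko{\l}odziej, \emph{On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. 135 (2007).
\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Monge-Ampère equations in big cohomology classes}, Acta Math. 205 (2010).
\bibitem[Dar15]{Dar15} T. Darvas, \emph{The Mabuchi geometry of finite energy classes}, Adv. Math. 285 (2015).
\bibitem[DDL18]{DDL18} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Monotonicity of nonpluripolar products and complex Monge-Ampère equations with prescribed singularity}, Anal. PDE 11 (2018).
\bibitem[DDL21a]{DDL21a} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Log-concavity of volume and complex Monge-Ampère equations with prescribed singularity}, Math. Ann. 379 (2021).
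\bibitem[DDL21b]{DDL21b} T. Darvas, E. Di Nezza, C. H. Lu, \emph{The metric geometry of singularity types}, J. Reine Angew. Math. 771 (2021).
\bibitem[DDL25]{DDL25} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Relative pluripotential theory on compact Kähler manifolds}, Pure Appl. Math. Q. 21 (2025); arXiv:2303.11584.
\bibitem[DX24]{DX24} T. Darvas, M. Xia, \emph{The volume of pseudoeffective line bundles and partial equilibrium}, Geom. Topol. 28 (2024); arXiv:2112.03827.
\bibitem[Din09]{Din09} S. Dinew, \emph{Uniqueness in $\E(X,\omega)$}, J. Funct. Anal. 256 (2009).
\bibitem[DV22]{DV22} H.-S. Do, D.-V. Vu, \emph{Quantitative stability for the complex Monge-Ampère equations}, arXiv:2209.00248.
\bibitem[GZ07]{GZ07} V. Guedj, A. Zeriahi, \emph{The weighted Monge-Ampère energy of quasiplurisubharmonic functions}, J. Funct. Anal. 250 (2007).
\bibitem[GZ17]{GZ17} V. Guedj, A. Zeriahi, \emph{Degenerate complex Monge-Ampère equations}, EMS Tracts in Mathematics 26, 2017.
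\bibitem[Gup22]{Gup22} P. Gupta, \emph{A complete metric topology on relative low energy spaces}, arXiv:2206.03999.
\bibitem[Lu21]{Lu21} C. H. Lu, \emph{Comparison of Monge-Ampère capacities}, Ann. Polon. Math. 126 (2021); arXiv:2005.04264.
\bibitem[PSWZ26]{PSWZ26} K. Pang, H. Sun, Z. Wang, X. Zhou, \emph{Capacity stability of complex Monge-Ampère equations with moving prescribed singularities}, arXiv:2607.12797.
\bibitem[Tru23]{Tru23} A. Trusiani, \emph{The strong topology of $\omega$-plurisubharmonic functions}, Anal. PDE 16 (2023); arXiv:2002.00665.
\bibitem[WN19]{WN19} D. Witt Nyström, \emph{Monotonicity of non-pluripolar Monge-Ampère masses}, Indiana Univ. Math. J. 68 (2019).
\bibitem[Xia19]{Xia19} M. Xia, \emph{Integration by parts formula for non-pluripolar product}, arXiv:1907.06359.
\bibitem[Xin09]{Xin09} Y. Xing, \emph{Continuity of the complex Monge-Ampère operator on compact Kähler manifolds}, Math. Z. 263 (2009).
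\bibitem[Yau78]{Yau78} S.-T. Yau, \emph{On the Ricci curvature of a compact Kähler manifold and the complex Monge-Ampère equation, I}, Comm. Pure Appl. Math. 31 (1978).
\end{thebibliography}
}
\end{document}
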